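\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Dirichlet heat kernel for the Laplacian in non-smooth convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
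We determine, up to a multiplicative constant and for all points and times, the Dirichlet heat kernel of every bounded convex semialgebraic or subanalytic domain. It is comparable to the Gaussian kernel times $e^{-\Lambda}$, where $\Lambda$ is the integral of a Gaussian principal eigenvalue along the segment joining the two points. For convex polytopes this becomes an explicit product over the faces, and a similar product appears when the faces are curved. In an arbitrary convex domain, $\Lambda$ gives the logarithm of the ratio of the two kernels up to a factor depending only on the dimension, and we obtain sharp two-sided estimates of their difference.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$, $n\geq1$, be a convex domain with Dirichlet heat kernel $k_D(t,x,y)$, and let $k(t,x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$. With $\gamma$ standing for the standard Gaussian measure, the Gaussian principal eigenvalue of an open set $K\subset\R^n$ is
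\[
\lambda(K)=\inf\Big\{\int|\nabla f|^2\,d\gamma:\ f\in C_c^\infty(K),\ \int f^2\,d\gamma=1\Big\}.
\]
For $x,y\in D$ and $t>0$ we put
\begin{equation}\label{eq:Lambda}
\Lambda(t,x,y)=\int_0^t\lambda\Big(\frac{D-\xi_s}{\ell_s}\Big)\frac{ds}{\ell_s^2},\qquad
\xi_s=x+\frac st(y-x),\quad \ell_s=\sqrt{\frac{2s(t-s)}{t}}.
\end{equation}
We call $D$ \emph{tame} if it is definable in an o-minimal expansion of the real field \cite{vdD,vdDM}. All semialgebraic sets and all bounded subanalytic sets are tame. This covers every bounded domain given by finitely many analytic inequalities, whatever edges, vertices or flat pieces it has. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $D$ be a bounded tame convex domain. There is a constant $C=C(D)$ such that
\begin{equation}\label{eq:main}
\frac1C\,e^{-\Lambda(t,x,y)}k(t,x,y)\leq k_D(t,x,y)\leq e^{-\Lambda(t,x,y)}k(t,x,y)
\end{equation}
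for all $x,y\in D$ and $t>0$. If $D$ is semialgebraic, then $C$ depends only on $n$, on the number and degrees of the polynomials describing $D$, and on the ratio of its diameter to its inradius. The estimates \eqref{eq:main} also hold for every unbounded tame convex domain which contains an open cone.
\end{theorem}

The integral \eqref{eq:Lambda} can often be computed up to a bounded error. If $\Gamma\neq\R^n$ is an open convex cone with apex $0$, then $\lambda(\Gamma)$ is the degree of the positive homogeneous harmonic function in $\Gamma$ vanishing on $\partial\Gamma$. For a polytope $D$, let $F$ run over its non-empty proper faces of all dimensions, and let $\Gamma_F$ be the open tangent cone of $D$ along $F$. We define numbers $\mu_F$ recursively by
\begin{equation}\label{eq:mu}
\sum_{G\supseteq F}\mu_G=\lambda(\Gamma_F).
\end{equation}

\begin{theorem}\label{thm:polytope}
Let $D$ be an open convex polytope and $T>0$. There is $C=C(D,T)$ such that
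\[
\frac1C\,h(t,x,y)k(t,x,y)\leq k_D(t,x,y)\leq C\,h(t,x,y)k(t,x,y)
\]
for all $x,y\in D$ and $t<T$, where
\begin{equation}\label{eq:h}
h(t,x,y)=\prod_F\Big(1\wedge\frac{\dist(x,F)\dist(y,F)}{t}\Big)^{\mu_F}.
\end{equation}
For a convex polyhedral cone the same estimates hold for all $t>0$.
\end{theorem}

Each facet has $\mu_F=1$, and a face of codimension two with dihedral angle $\theta$ has $\mu_F=\pi/\theta-2$, which may be negative. In particular, the estimates are elementary for all convex polygons and wedges. The known long-time behaviour, recalled in \eqref{eq:long}, makes them global.

\begin{corollary}
Let $D$ be an open convex polytope and $\lambda_1$ the first Dirichlet eigenvalue of $-\Delta$ in $D$. Uniformly in $x,y\in D$ and $t>0$, the kernel $k_D(t,x,y)$ is comparable to
\[
\frac{h(t\wedge1,x,y)}{(t\wedge1)^{n/2}}\exp\Big(-\frac{|x-y|^2}{4t}-\lambda_1t\Big).
\]
\end{corollary}

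When the faces are curved, the exponents vary from point to point. Let $P_1,\dots,P_N$ be concave polynomials such that $D=\{P_1>0,\dots,P_N>0\}$ is bounded and non-empty. Fix $o\in D$ and put $I(x)=\{i:P_i(x)\leq P_i(o)/2\}$. For $J\subset I(x)$ we define $P_J=\max_{i\in J}P_i$ and
\[
\Gamma_J(x)=\{z:\nabla P_i(x)\cdot z>0\text{ for }i\in J\},\qquad
\mu_J(x)=\sum_{J'\subset J}(-1)^{|J\setminus J'|}\lambda(\Gamma_{J'}(x)).
\]

\begin{theorem}\label{thm:curved}
For such a domain and every $T>0$, the kernel $k_D(t,x,y)$ is comparable to $b(t,x,y)\,b(t,y,x)\,k(t,x,y)$, uniformly in $x,y\in D$ and $t<T$, where
\[
b(t,x,y)=\prod_{\emptyset\neq J\subset I(x)}\bigg(1\wedge\frac{P_J(x)\big(P_J(\frac{x+y}2)+\sqrt t\,\big)}{t}\bigg)^{\mu_J(x)}.
\]
\end{theorem}

The ball is the case $N=1$, $P_1(x)=1-|x|^2$. Half-balls, lenses, and all bounded intersections of finitely many ellipsoids, elliptic cylinders and half-spaces are covered as well.

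The tameness assumption cannot be dropped from Theorem \ref{thm:main}, or replaced by smoothness. Proposition \ref{prop:counter} gives a convex $C^\infty$ domain in which the lower bound fails. Nevertheless, $\Lambda$ governs the heat kernel of every convex domain. To state this, put
\[
\beta(K)=\int_{K^c}(1+|z|^2)\,d\gamma(z),\qquad
\Theta(t,x,y)=\int_0^t\beta\Big(\frac{D-\xi_s}{\ell_s}\Big)\frac{ds}{\ell_s^2}.
\]

\begin{theorem}\label{thm:all}
There is $C=C(n)$ such that for every convex domain $D\subset\R^n$, bounded or not, all $x,y\in D$ and all $t>0$,
\begin{gather}
e^{-C\Lambda(t,x,y)}\leq\frac{k_D(t,x,y)}{k(t,x,y)}\leq e^{-\Lambda(t,x,y)},\label{eq:all}\\
\frac1C\big(1\wedge\Theta(t,x,y)\big)\leq\frac{k(t,x,y)-k_D(t,x,y)}{k(t,x,y)}\leq C\big(1\wedge\Theta(t,x,y)\big).\label{eq:Kac}
\end{gather}
\end{theorem}

Remark \ref{rem:geometric} gives a geometric expression comparable to $\lambda(K)$, so both parts of this theorem can be used without solving an eigenvalue problem.

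Two-sided bounds for Dirichlet heat kernels are due to Davies \cite{Davies} and Zhang \cite{Zhang} for smooth domains, to Varopoulos \cite{Var} for Lipschitz domains, and to Gyrya, Lierl and Saloff-Coste \cite{GSC,LSC} for inner uniform domains. These results apply to all bounded convex domains. However, their upper and lower bounds carry different constants in the exponent, and so differ by a factor $e^{c|x-y|^2/t}$. Ma{\l}ecki and Serafin \cite{MS} closed this gap for the ball and discovered that the boundary factor must then be changed. Their paper is our starting point. Serafin \cite{Ser} later proved upper and lower bounds with the exact exponent in convex $C^{1,1}$ domains and described classes of such domains for which sharp estimates follow. For $N=1$, the expression in Theorem \ref{thm:curved} is his lower bound.

For domains with corners, the sharp estimates in the literature concern product sets and Weyl chambers, where the kernel is given by a reflection formula. Graczyk and Sawyer \cite{GS} treated type $A$. Stempak \cite{St} treated the wedges of apertures $\pi/3$ and $\pi/4$, and singled out the other apertures $\pi/m$ as a challenging problem. These Dirichlet estimates are all instances of Theorem \ref{thm:polytope}.

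Our proofs use no formula for $k_D$. The ratio $k_D/k$ is the probability that a stationary Ornstein--Uhlenbeck process stays in a moving convex set. For a set at rest, this is Breiman's approach to square-root boundaries \cite{Breiman}. The upper bound follows from a differential inequality of Carleman's type, in the Gaussian form used by Caffarelli \cite{Caf}. The main work is in the lower bound. Using a variant of Nash's logarithmic functional \cite{Nash}, we show that the process can follow the ground state of the moving set at a cost controlled by the length of the curve which this set traces in a suitable metric. The motion need not be slow, and it may extend over arbitrarily many scales. For tame domains, however, its length is bounded uniformly in $t$, $x$ and $y$. The resulting pair of inequalities resembles the Ahlfors distortion estimates for harmonic measure in strips (see \cite{GM}).

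Finally, \eqref{eq:Kac} is a sharp form of Kac's principle of not feeling the boundary \cite{Kac}. Van den Berg \cite{vdB} bounded $1-k_D/k$ from above in terms of the distance from the segment $[x,y]$ to $\partial D$. Theorem \ref{thm:all} gives the exact order of this error. In particular, along any sequence of convex domains in $\R^n$, points and times, $k_D/k\to1$ if and only if $\Theta\to0$.

\section{Preliminaries}

\subsection{Notation}
We write $f\lesssim g$ if $f\leq Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. Constants depend only on $n$, unless further parameters are announced. For an open set $K$ we put $\delta_K(z)=\dist(z,K^c)$ and $d_K=1\wedge\delta_K$. The distance between two open sets is measured by
\[
\rho(K,K')=\sup_{z\in\R^n}\frac{|d_K(z)-d_{K'}(z)|}{1+|z|^2}.
\]
For any family of open sets $K_i$,
\begin{equation}\label{eq:inf}
K=\Int\bigcap_iK_i\quad\Longrightarrow\quad d_K=\inf_i d_{K_i}.
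\end{equation}

If $D$ is bounded and convex, let $\lambda_1$ and $\Phi>0$ be the first Dirichlet eigenvalue and the $L^2$-normalized first eigenfunction of $-\Delta$ in $D$. By \cite[Theorem 1.2]{LSC}, there is $T_0\geq1$, depending only on $n$ and on the ratio of the diameter to the inradius, such that
\begin{equation}\label{eq:long}
\frac12\leq\frac{k_D(t,x,y)}{e^{-\lambda_1t}\Phi(x)\Phi(y)}\leq2,\qquad x,y\in D,\quad t\geq T_0(\diam D)^2.
\end{equation}

\subsection{Brownian bridge}
Fix $t>0$ and $x,y\in D$, where we may assume $D\neq\R^n$. Let $(X_s)_{0\leq s\leq t}$ be the bridge from $x$ to $y$ of the Brownian motion generated by $\Delta$. It stays in $D$ with probability $k_D(t,x,y)/k(t,x,y)$. Throughout the paper we use the change of variables
\[
\tau=\frac12\log\frac{s}{t-s}\in\R,\qquad Z_\tau=\frac{X_s-\xi_s}{\ell_s},\qquad K_\tau=\frac{D-\xi_s}{\ell_s}.
\]
The process $Z$ is centered and Gaussian with covariance $e^{-|\tau-\tau'|}\mathrm{Id}$. Thus it is the stationary Ornstein--Uhlenbeck process with generator $L=\Delta-z\cdot\nabla$ and reversible measure $\gamma$. Since $d\tau=ds/\ell_s^2$, we have
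\begin{equation}\label{eq:OU}
q:=\frac{k_D(t,x,y)}{k(t,x,y)}=\pr(Z_\tau\in K_\tau\text{ for all }\tau\in\R),\qquad
\Lambda=\int_\R\lambda(K_\tau)\,d\tau,\qquad\Theta=\int_\R\beta(K_\tau)\,d\tau.
\end{equation}
The set $\{(\tau,z):z\in K_\tau\}$ is open, so $\lambda(K_\tau)$ is upper semicontinuous in $\tau$. Let $H$ run over the open half-spaces containing $D$, and let $v_H$ be the outer unit normal of $H$. By convexity,
\begin{equation}\label{eq:support}
K_\tau=\bigcap_H\{z:v_H\cdot z<g_H(\tau)\},\qquad g_H(\tau)=\frac{\delta_H(x)e^{-\tau}+\delta_H(y)e^{\tau}}{\sqrt{2t}}.
\end{equation}
As $0<g_H(\tau)\leq e^{|\tau-\tau'|}g_H(\tau')$, it follows that
\begin{equation}\label{eq:dilation}
e^{-|\tau-\tau'|}K_\tau\subset K_{\tau'},\qquad\tau,\tau'\in\R.
\end{equation}

\subsection{Gaussian ground states}
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\gamma)$. We write $\E(f,g)=\int\nabla f\cdot\nabla g\,d\gamma$ and $\E(f)=\E(f,f)$. Sobolev spaces are taken with respect to $\gamma$, and elements of $H^1_0(K)$ are extended by zero. For $u=f\,(d\gamma/dz)^{1/2}$, integration by parts gives
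\begin{equation}\label{eq:oscillator}
\int\Big(|\nabla u|^2+\frac{|z|^2}4u^2\Big)dz=\E(f)+\frac n2\|f\|^2.
\end{equation}
In particular $H^1$ embeds compactly in $L^2(\gamma)$.

In the rest of this section $K$ is a non-empty open convex set. Then $\lambda(K)$ is a simple eigenvalue of $-L$ in $K$, with a positive eigenfunction $\vp_K\in H^1_0(K)$ of norm one. For a cone it is the homogeneous harmonic function from the Introduction, by Euler's identity. We put $d\nu_K=\vp_K^2\,d\gamma$ and denote by $S^K_\tau$ the semigroup of the Ornstein--Uhlenbeck process killed on leaving $K$.

The function $\vp_K$ is log-concave (cf. \cite{BL,CFLS}). Indeed, the pairs consisting of a starting point and a driving Brownian path for which the process stays in $K$ up to time $\tau$ form a convex set. Gaussian measures are log-concave, so $S_\tau^K1$ is log-concave, and $e^{\lambda(K)\tau}S^K_\tau1$ tends to a positive multiple of $\vp_K$. The Brascamp--Lieb inequality \cite{BL} therefore yields
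\begin{equation}\label{eq:Poincare}
\Var_{\nu_K}(g)\leq\int|\nabla g|^2\,d\nu_K,\qquad g\in C^1(K)\cap L^2(\nu_K).
\end{equation}
Taking $g=f/\vp_K$ with $f\in C_c^\infty(K)$ and using density, we get
\begin{equation}\label{eq:gap}
\|f\|^2-\langle f,\vp_K\rangle^2\leq\E(f)-\lambda(K)\|f\|^2,\qquad f\in H^1_0(K).
\end{equation}

\begin{lemma}\label{lem:basic}
We have $\beta(K)\lesssim\lambda(K)$. Moreover, there is $z\in K$ with $|z|^2+\delta_K(z)^{-2}\leq4\lambda(K)+2n$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(K)$. Since $\beta\leq n+1$, we may assume $\lambda\leq1/2$ in the first assertion. Let $a=\int\vp_K\,d\gamma$ and $f=\vp_K-a$. The Gaussian Poincar\'e inequality gives $1-a^2=\|f\|^2\leq\lambda$, so $a^2\geq1/2$. As $f=-a$ on $K^c$, the identity \eqref{eq:oscillator} implies
\[
a^2\beta(K)\leq\int(1+|z|^2)f^2\,d\gamma\leq(5+2n)\lambda.
\]
For the second assertion we combine \eqref{eq:oscillator} for $f=\vp_K$ with Hardy's inequality in convex domains, $\int u^2\delta_K^{-2}dz\leq4\int|\nabla u|^2dz$ (see \cite{MMP}). This gives $\int(|z|^2+\delta_K^{-2})\,d\nu_K\leq4\lambda+2n$.
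\end{proof}

The next lemma explains the choice of the metric $\rho$.

\begin{lemma}\label{lem:ground}
Let $M\geq1$ and $\lambda(K)\leq M$. The following hold with constants depending only on $n$ and $M$.
\begin{enumerate}
\item[(a)] $\vp_K(z)\lesssim d_K(z)\,e^{|z|^2/16}$. In particular, $\int\vp_K^4\,d\gamma\lesssim1$.
\item[(b)] If $B(z_0,1/M)\subset K$ and $|z_0|\leq M$, then $\vp_K\gtrsim1$ on $B(z_0,1/(2M))$.
\item[(c)] If $K'$ is open and convex and $\lambda(K')\leq M$, then $|\lambda(K)-\lambda(K')|\lesssim\rho(K,K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\vp=\vp_K$ and $\lambda=\lambda(K)$.

(a) The transition density of $Z$ with respect to $\gamma$ is the Mehler kernel $p_\tau$, and $p_2(z,z)\approx e^{|z|^2/(e^2+1)}$. Hence
\begin{equation}\label{eq:growth}
\vp(z)=e^\lambda S_1^K\vp(z)\leq e^\lambda p_2(z,z)^{1/2}\lesssim e^{|z|^2/16}.
\end{equation}
Now let $z\in K$ and $d=\delta_K(z)<1$. Choose a half-space $\{w:v\cdot w<a\}\supset K$ with $|v|=1$ and $a=v\cdot z+d$. The process started at $z$ can be written as $Z_\tau=e^{-\tau}(z+W_u)$, where $u=e^{2\tau}-1$ and $W$ is a standard Brownian motion. Put $U=e^2-1$. If $Z$ stays in $K$ up to time $1$, then
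\[
v\cdot W_u<a\sqrt{1+u}-v\cdot z\leq d+|a|u,\qquad0\leq u\leq U.
\]
Given $W_U$, the probability of staying below this line is
\[
1-\exp\big(-2d\,(d+|a|U-v\cdot W_U)_+/U\big)\lesssim d\,(1+|z|+|W_U|).
\]
We use $\vp=e^\lambda S^K_1\vp$ again, together with \eqref{eq:growth} and $|Z_1|^2\leq2e^{-2}(|z|^2+|W_U|^2)$, to get
\[
\vp(z)\lesssim d\;\ex\big[(1+|z|+|W_U|)e^{|Z_1|^2/16}\big]\lesssim d\,e^{|z|^2/16}.
\]

(b) By (a), at least half of the mass of $\nu_K$ lies in a fixed ball. So there is $z_1$ with $|z_1|\lesssim1$ and $\vp(z_1)\geq1/2$, and (a) forces $\delta_K(z_1)\gtrsim1$. By convexity, $K$ contains a tube of fixed width around the segment $[z_0,z_1]$. The claim follows from Harnack's inequality for $L\vp+\lambda\vp=0$.

(c) By symmetry it suffices to show $\lambda(K')\leq\lambda+C\rho(K,K')$, and we may assume that $\rho(K,K')$ is small. Let $w(z)=e^{|z|^2/8}$, which belongs to $H^1$. Outside $K'$ we have $d_K(z)\leq\rho(K,K')(1+|z|^2)$. Thus (a) gives $\vp\leq\ve w$ there, with $\ve=C\rho(K,K')$. The continuous function $f=(\vp-\ve w)_+\in H^1$ vanishes outside $K\cap K'$, so it belongs to $H^1_0(K\cap K')$. Moreover,
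\[
\E(f)=\E(f,\vp-\ve w)=\lambda\langle f,\vp\rangle-\ve\E(f,w)=\lambda\|f\|^2+\ve\lambda\langle f,w\rangle-\ve\E(f,w).
\]
For small $\ve$ we have $1/2\leq\|f\|\leq1$ and $\E(f)\lesssim1$. Hence $\lambda(K')\leq\lambda+C\ve$.
\end{proof}

\section{Upper bounds}

The upper bounds in \eqref{eq:main} and \eqref{eq:all} require no assumptions on the domain.

\begin{proposition}\label{prop:upper}
For every domain $D\subset\R^n$, all $x,y\in D$ and $t>0$,
\[
k_D(t,x,y)\leq e^{-\Lambda(t,x,y)}k(t,x,y).
\]
\end{proposition}

\begin{proof}
When $D$ is exhausted by bounded smooth domains, their heat kernels increase to $k_D$, and their functions $\Lambda$ dominate that of $D$. So we may assume that $D$ is bounded and smooth. For $0<s<t$ put
\[
u(s,w)=\frac{k_D(s,x,w)}{k(s,x,w)},\qquad\pi_s(w)=\frac{k(s,x,w)k(t-s,w,y)}{k(t,x,y)},\qquad Q(s)=\int_Du^2\pi_s\,dw.
\]
A direct computation gives
\[
(\partial_s-\Delta_w)\big(u^2k(s,x,w)\big)=-2|\nabla u|^2k(s,x,w).
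\]
The function $u^2k(s,x,\cdot)$ vanishes on $\partial D$ together with its gradient, and $k(t-s,w,y)$ solves the backward heat equation. Also, $\pi_s$ is the Gaussian density with mean $\xi_s$ and covariance $\ell_s^2\,\mathrm{Id}$. Therefore
\begin{equation}\label{eq:energy}
Q'(s)=-2\int_D|\nabla u|^2\pi_s\,dw\leq-\frac{2\lambda(K_\tau)}{\ell_s^2}\,Q(s).
\end{equation}
It remains to note that $Q\leq1$ and that $Q(s)\to u(t,y)^2$ as $s\to t$.
\end{proof}

Equality in \eqref{eq:energy} is impossible while $K_\tau$ moves. A domain for which $K_\tau$ keeps oscillating therefore violates the lower bound in \eqref{eq:main}. The following example is not used in the proofs of the theorems.

\begin{proposition}\label{prop:counter}
There is a bounded convex domain $D\subset\R^2$ with $C^\infty$ boundary such that the infimum of $e^{\Lambda}k_D/k$ over $x,y\in D$ and $t<1$ is zero.
\end{proposition}

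\begin{proof}
Let $g(\tau)=3+\sin\tau$ and $H_\tau=\{z\in\R^2:z_2>-g(\tau)\}$. For a family $K=(K_\tau)_{0\leq\tau\leq2\pi}$ define
\[
\T_Kf(z)=\ex\big[f(Z_0);\ Z_\tau\in K_\tau\text{ for }0\leq\tau\leq2\pi\ \big|\ Z_{2\pi}=z\big].
\]
The kernel of $\T_K$ is dominated by $p_{2\pi}$, so this is a Hilbert--Schmidt operator on $L^2(\gamma)$.

We claim that $\|\T_H\|<\exp(-\int_0^{2\pi}\lambda(H_\tau)d\tau)$. The norm is attained at a unit vector $f$. We have $\T_Hf=u(2\pi)$, where $u$ solves $\partial_\tau u=Lu$ in the moving half-plane with zero boundary values and initial value $f$. The energy identity $\frac d{d\tau}\|u\|^2=-2\E(u)$ gives the non-strict inequality. In the case of equality, $u(\tau)$ is a non-zero multiple of $\vp_{H_\tau}$ for almost every $\tau$. Then $\partial_\tau u=Lu=-\lambda(H_\tau)u$ in $\{z_2>0\}$. Thus $u$ has the form $c(\tau)u_0(z)$ there, and $\lambda(H_\tau)$ is constant. By \eqref{eq:gap}, the nested sets $H_\tau$ would all have the same ground state, which is absurd.

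Suppose that convex families $K^j$ satisfy $\sup_\tau\rho(K^j_\tau,H_\tau)\to0$. Their eigenvalues converge uniformly by Lemma \ref{lem:ground}(c). By convexity, a path staying in $K^j_\tau$ for infinitely many $j$ stays in $\overline{H_\tau}$. Up to a null set of paths, it then stays in $H_\tau$. Dominated convergence shows that the positive part of the difference of the kernels of $\T_{K^j}$ and $\T_H$ tends to zero in $L^2(\gamma\otimes\gamma)$. Hence $\limsup\|\T_{K^j}\|\leq\|\T_H\|$. Consequently there are $\theta<1$ and $\ve_0>0$ such that, for convex families,
\begin{equation}\label{eq:loss}
\sup_{0\leq\tau\leq2\pi}\rho(K_\tau,H_\tau)\leq\ve_0\quad\Longrightarrow\quad\|\T_K\|\leq\theta\exp\Big(-\int_0^{2\pi}\lambda(K_\tau)\,d\tau\Big).
\end{equation}

We now construct $D$. For $0<r<1$ put $\tau=\frac12\log\frac r{1-r}$ and $a(r)=\sqrt{r(1-r)}\,g(\tau)$. Then
\[
a''(r)=\frac{g''(\tau)-g(\tau)}{4(r(1-r))^{3/2}}<0.
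\]
For $j\geq1$, multiply $a''$ by a cut-off function from $C_c^\infty(0,1)$ and integrate twice. This gives a smooth concave function $a_j>0$ on $[0,1]$ which is affine near the endpoints and equals $a$ where $|\tau|\leq2\pi j+1$. Let $F$ vanish on $(-\infty,0]$, be affine on $[1,\infty)$, and satisfy
\[
F''(2^{-j}(1+r))=-4^j\ve_ja_j''(r),\qquad0\leq r\leq1,\quad j\geq1.
\]
If the numbers $\ve_j>0$ decrease fast enough, then $F$ is convex and $C^\infty$, and $0\leq F'\leq1$. Let $D$ be a bounded convex $C^\infty$ domain which coincides with $\{w_2>F(w_1)\}$ in $B(0,10)$.

We have $F(2^{-j}(1+r))=l_j(r)-\ve_ja_j(r)$ with $l_j$ affine. Take $x=(2^{-j},l_j(0))$ and $y=(2^{1-j},l_j(1))$. Let $\alpha$ be the inclination of $y-x$, and define $t$ by $\sqrt{2t}=\ve_j\cos\alpha$. For $|\tau|\leq2\pi j$ and $r=s/t$, the set $K_\tau$ is described, in a ball whose radius tends to infinity as $\ve_j\to0$, by
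\[
z_2\cos\alpha-z_1\sin\alpha>-\frac{a_j(r+2^j\ell_sz_1)}{\sqrt{r(1-r)}}.
\]
The right-hand side tends to $-g(\tau)$ as $\ve_j\to0$, locally uniformly in $z$ and regardless of the other $\ve_i$. So we can choose $\ve_j$ such that, after a rotation, $\rho(K_\tau,H_\tau)\leq\ve_0$ for $|\tau|\leq2\pi j$.

In the notation of the previous proof, $Q(s)=\|f_\tau\|^2$ with $f_\tau(z)=u(s,\xi_s+\ell_sz)$. By the Markov property, $f_\tau$ evolves over each period by the corresponding operator $\T$. Using \eqref{eq:loss} on $2j$ periods and \eqref{eq:energy} elsewhere, we obtain $k_D/k\leq\theta^{2j}e^{-\Lambda}$.
\end{proof}

\section{Lower bounds}

\subsection{Arbitrary convex domains}
We first estimate the probability of leaving the moving set.

\begin{lemma}\label{lem:exit}
For every convex domain $D$ and $a<b$,
\[
\pr\big(Z_\tau\notin K_\tau\text{ for some }\tau\in[a,b]\big)\lesssim\int_a^{b+1}\beta(K_\tau)\,d\tau.
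\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the first $\tau\geq a$ with $Z_\tau\notin K_\tau$. On $\{\sigma\leq b\}$ we condition on the path up to time $\sigma$. By \eqref{eq:support}, there is $H$ with $r:=v_H\cdot Z_\sigma\geq g_H(\sigma)>0$. Let $0<u\leq(1+r^2)^{-1}$. The variable $v_H\cdot Z_{\sigma+u}$ is normal with mean $e^{-u}r$ and variance $1-e^{-2u}$. It exceeds $e^ur$ with the probability that a standard normal variable exceeds $r\sqrt{e^{2u}-1}\leq3$. On this event $v_H\cdot Z_{\sigma+u}\geq g_H(\sigma+u)$, so $Z_{\sigma+u}\notin K_{\sigma+u}$, and also $|Z_{\sigma+u}|\geq r$. Integrating in $u$, we see that the conditional expectation of
\[
\int_a^{b+1}(1+|Z_\tau|^2)\mathbf 1_{\{Z_\tau\notin K_\tau\}}\,d\tau
\]
is bounded below on $\{\sigma\leq b\}$ by an absolute positive constant. The unconditional expectation equals $\int_a^{b+1}\beta(K_\tau)\,d\tau$.
\end{proof}

We will use the Gaussian correlation inequality of Royen \cite{Royen,LM}: a centered Gaussian measure on a separable Banach space satisfies $\pr(A\cap B)\geq\pr(A)\pr(B)$ for all symmetric convex Borel sets $A$ and $B$.

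\begin{proof}[Proof of Theorem \ref{thm:all}]
Proposition \ref{prop:upper}, Lemma \ref{lem:exit} and Lemma \ref{lem:basic} give
\[
1-e^{-\Lambda}\leq1-q\lesssim\Theta\lesssim\Lambda,
\]
which proves \eqref{eq:Kac}. It remains to show that $q\geq e^{-C\Lambda}$, and we may assume $\Lambda<\infty$.

For integers $j$ put $a_j=\int_{j-1}^{j+1}\lambda(K_\tau)\,d\tau$, so that $\sum_ja_j=2\Lambda$. Choose $\tau_j\in[j-1,j+1]$ with $\lambda(K_{\tau_j})\leq a_j$. By the same two lemmas, $Z$ leaves $K_\tau$ during $[j,j+1]$ with probability at most $C_1a_{j+1}$, where $C_1=C_1(n)$. Fix $\ve=\ve(n)\leq1/(4C_1)$ so small that every convex $K$ with $\lambda(K)\leq\ve$ contains $B(0,1)$. This is possible, since a convex set not containing $B(0,1)$ misses a half-space $\{v\cdot z\geq1\}$ with $|v|=1$, and then $\lambda(K)\gtrsim\beta(K)\gtrsim1$.

If $a_j\leq\ve$, put $z_j=0$ and $r_j=1$. For each of the finitely many remaining $j$, Lemma \ref{lem:basic} gives a ball $B(z_j,r_j)\subset K_{\tau_j}$ with $r_j\leq1$ and $|z_j|^2+r_j^{-2}\lesssim a_j$. In both cases \eqref{eq:dilation} shows that $e^{-2}B(z_j,r_j)\subset K_\tau$ for $|\tau-j|\leq1$. Let $\zeta$ be the piecewise linear path with $\zeta_j=e^{-2}z_j$, and put $r_j'=e^{-2}(r_j\wedge r_{j+1})$. The path has compact support, and
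\[
\int_\R|\zeta'+\zeta|^2\,d\tau\lesssim\Lambda,\qquad B(\zeta_\tau,r_j')\subset K_\tau\quad\text{for }\tau\in[j,j+1],
\]
where the inclusion follows from convexity.

We define symmetric convex sets $A_j$ of paths $\omega$. If $a_j,a_{j+1}\leq\ve$, then $\zeta=0$ on $[j,j+1]$, and we require that $\pm\omega_\tau\in K_\tau$ on this interval. In this case
\[
\pr(Z\in A_j)\geq1-2C_1a_{j+1}\geq e^{-4C_1a_{j+1}}.
\]
Otherwise we require that $|\omega_\tau|<r_j'$ on $[j,j+1]$. The process $Z$ has the law of $e^{-\tau}W_{e^{2\tau}}$ for a standard Brownian motion $W$, so the usual small ball estimate gives
\[
\pr(Z\in A_j)\geq\pr\Big(\sup_{u\leq e^2}|W_u|<r_j'\Big)\geq e^{-C/(r_j')^2}\geq e^{-C'(a_j+a_{j+1})}.
\]
Let $A=\bigcap_jA_j$. If $Z-\zeta\in A$, then $Z_\tau\in K_\tau$ for all $\tau$. By the Cameron--Martin formula and the symmetry of $A$, followed by the correlation inequality,
\[
q\geq\exp\Big(-\frac14\int_\R|\zeta'+\zeta|^2d\tau\Big)\pr(Z\in A)\geq e^{-C\Lambda}\prod_j\pr(Z\in A_j)\geq e^{-C'\Lambda}.\qedhere
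\]
\end{proof}

\begin{remark}\label{rem:geometric}
For every open convex set $K$ containing $0$ we have
\[
\lambda(K)\approx\beta(K)\,\kappa(K),\qquad\kappa(K)=\inf_{z\in K}\big(1+|z|^2+\delta_K(z)^{-2}\big).
\]
Indeed, $1+\lambda\approx\kappa$, by Lemma \ref{lem:basic} and by testing \eqref{eq:oscillator} on a bump function in $B(z,d_K(z))$. The proof of Lemma \ref{lem:exit} applies to the constant family $K_\tau=K$ and gives $1-e^{-\lambda}\leq1-\langle1,S_1^K1\rangle\lesssim\beta$. Together with Lemma \ref{lem:basic}, this shows that $1\wedge\lambda\approx\beta$.
\end{remark}

\subsection{Following the ground state}
To remove the constant from the exponent in \eqref{eq:all}, we need to pass from one ground state to another at a cost which is quadratic in their distance. Fix $\eta>0$. For an open convex set $U\neq\emptyset$ and a measurable function $0\leq f\leq1$ define
\[
\N(f,U)=\int_U\log\frac{f+\eta}{\vp_U}\,d\nu_U.
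\]
The integrand belongs to $L^2(\nu_U)$ by Lemma \ref{lem:ground}(a). The following inequality is the key step.

\begin{lemma}\label{lem:Nash}
Let $U_0,U_1\subset O$ be open convex sets with $U_0\cap U_1\neq\emptyset$. Define $\theta\in[0,\pi/2)$ by $\cos\theta=\langle\vp_{U_0},\vp_{U_1}\rangle$. Then for every $0\leq f\leq1$,
\[
\N(S^O_1f,U_1)\geq\N(f,U_0)-\frac{\lambda(U_0)+\lambda(U_1)}2-3\tan^2\theta.
\]
\end{lemma}

\begin{proof}
Write $\vp_i=\vp_{U_i}$, $\nu_i=\nu_{U_i}$ and $u=S^O_\tau f+\eta$. For $0\leq\tau\leq1$ put
\[
g_i=\log(u/\vp_i),\qquad G_i(\tau)=\int g_i\,d\nu_i,\qquad v_i(\tau)=\Var_{\nu_i}(g_i)^{1/2}.
\]
The map $\tau\mapsto u\in L^2(O,\gamma)$ is continuous on $[0,1]$ and $C^1$ on $(0,1]$. Since $\eta\leq u\leq1+\eta$ and $\vp_i^2\in L^2(\gamma)$, the same is true of $G_i$, and $G_i'=\int(Lu/u)\vp_i^2\,d\gamma$. For $\psi\in C_c^\infty(U_i)$,
\[
\int\frac{Lu}u\,\psi^2\,d\gamma=\int|\psi\nabla\log u-\nabla\psi|^2\,d\gamma-\E(\psi).
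\]
Let $\psi\to\vp_i$ in $H^1\cap L^4(\gamma)$, which is possible by truncation. Fatou's lemma and \eqref{eq:Poincare} give
\begin{equation}\label{eq:Gprime}
G_i'\geq\int|\nabla g_i|^2\,d\nu_i-\lambda(U_i)\geq v_i^2-\lambda(U_i).
\end{equation}

Next we compare $G_0$ with $G_1$ by means of the measure $\vp_0\vp_1\,d\gamma$. Since $g_i-G_i$ has mean zero under $\nu_i$,
\begin{equation}\label{eq:means}
\Big|\int(g_i-G_i)\vp_0\vp_1\,d\gamma\Big|=\Big|\int(g_i-G_i)\vp_i\,(\vp_{1-i}-\vp_i\cos\theta)\,d\gamma\Big|\leq v_i\sin\theta.
\end{equation}
For $a,b\geq0$ we have
\[
\Big|ab\log\frac ab-\frac{a^2-b^2}2\Big|\leq\frac{(a-b)^2}2,
\]
where the first term is zero if $ab=0$. For $a/b=e^r$ this is the elementary inequality $|\sinh r-r|\leq\cosh r-1$. As $\|\vp_0\|=\|\vp_1\|=1$, it follows that
\[
\Big|\int(g_1-g_0)\vp_0\vp_1\,d\gamma\Big|\leq\frac12\|\vp_0-\vp_1\|^2=1-\cos\theta.
\]
We combine this with \eqref{eq:means}, divide by $\cos\theta$, and use $1/\cos\theta-1\leq\frac12\tan^2\theta$. The result is
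\begin{equation}\label{eq:Gdiff}
|G_1-G_0|\leq(v_0+v_1)\tan\theta+\tfrac12\tan^2\theta.
\end{equation}

Finally, let $w_0=\cos^2(\pi\tau/2)$, $w_1=\sin^2(\pi\tau/2)$ and $G=w_0G_0+w_1G_1$. Then $w_1'=\pi\sqrt{w_0w_1}$, and so
\[
w_1'v_i\tan\theta\leq w_iv_i^2+\tfrac{\pi^2}4w_{1-i}\tan^2\theta.
\]
By \eqref{eq:Gprime} and \eqref{eq:Gdiff},
\[
G'=w_0G_0'+w_1G_1'+w_1'(G_1-G_0)\geq-w_0\lambda(U_0)-w_1\lambda(U_1)-\Big(\frac{\pi^2}4+\frac{w_1'}2\Big)\tan^2\theta.
\]
We integrate over $[0,1]$ and note that $\pi^2/4+1/2<3$.
\end{proof}

Let $V=V(t,x,y)$ be the length of the curve $\tau\mapsto K_\tau$ in the metric $\rho$, that is, the supremum of $\sum_i\rho(K_{\tau_i},K_{\tau_{i+1}})$ over finite increasing sequences of real numbers.

\begin{proposition}\label{prop:adiabatic}
Let $D$ be any convex domain, and suppose that $\lambda(K_\tau)\leq M$ for all $\tau$ in an interval $I\subset\R$. Then, with $C=C(n,M)$,
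\[
\pr(Z_\tau\in K_\tau\text{ for all }\tau\in I)\geq\exp\Big(-\int_I\lambda(K_\tau)\,d\tau-C(1+V)\Big).
\]
\end{proposition}

\begin{proof}
Constants in this proof depend on $n$ and $M$. By monotone convergence we may assume that $I$ is bounded. Choose integers $a<b$ such that $I\subset[a,b]$ and every point of $[a,b]$ is within distance $1$ of $I$. By Lemma \ref{lem:basic} and \eqref{eq:dilation}, for each integer $j\in[a,b]$ the sets $K_\tau$ with $|\tau-j|\leq2$ contain a common ball $B_j$ of radius $\gtrsim1$, centered at distance $\lesssim1$ from the origin. Put
\[
U_j=\Int\bigcap_{|\tau-j|\leq1}K_\tau,\qquad O_j=\Int\bigcap_{j\leq\tau\leq j+1}K_\tau.
\]
Both $U_j$ and $U_{j+1}$ contain $B_j$ and are contained in $O_j$. In particular, all the eigenvalues appearing below are $\lesssim1$.

Let $V_j$ be the length of the curve $K_\tau$ over $[j-1,j+2]$, so that $\sum_jV_j\leq3V$. By \eqref{eq:inf}, each of $U_j$, $U_{j+1}$ and $O_j$ is within $\rho$-distance $V_j$ of every $K_\tau$ with $\tau\in[j,j+1]$. Lemma \ref{lem:ground}(c) shows that their eigenvalues differ from $\lambda(K_\tau)$ by at most $CV_j$. Hence
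\begin{equation}\label{eq:step1}
\frac{\lambda(U_j)+\lambda(U_{j+1})}2\leq\int_j^{j+1}\lambda(K_\tau)\,d\tau+CV_j.
\end{equation}
For $U\in\{U_j,U_{j+1}\}$, the inequality \eqref{eq:gap} gives
\[
\|\vp_U-\vp_{O_j}\|^2\leq2\big(1-\langle\vp_U,\vp_{O_j}\rangle^2\big)\leq2\big(\lambda(U)-\lambda(O_j)\big)\lesssim V_j.
\]
So the angle $\theta_j$ between $\vp_{U_j}$ and $\vp_{U_{j+1}}$ satisfies $\sin^2\theta_j\lesssim V_j$. Lemma \ref{lem:ground}(b), applied in $B_j$, gives $\cos\theta_j\gtrsim1$. Thus
\begin{equation}\label{eq:step2}
\tan^2\theta_j\lesssim V_j.
\end{equation}

Let $f_a=1$ and $f_{j+1}=S_1^{O_j}f_j$. By the Markov property and reversibility, $\int f_b\,d\gamma$ is the probability that $Z$ stays in $O_j$ during $[j,j+1]$ for all $a\leq j<b$. It is therefore at most the probability we want to estimate. Summing the inequalities of Lemma \ref{lem:Nash} and using \eqref{eq:step1} and \eqref{eq:step2}, we obtain
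\[
\N(f_b,U_b)\geq\N(1,U_a)-\int_a^b\lambda(K_\tau)\,d\tau-CV.
\]
By Lemma \ref{lem:ground}(a), $\int\log\vp_U\,d\nu_U\leq C$ for $U=U_a$ and $U=U_b$. Hence $\N(1,U_a)\geq-C$. By Jensen's inequality,
\[
\N(f_b,U_b)\leq\int\log\frac{f_b+\eta}{\vp_{U_b}^2}\,d\nu_{U_b}+C\leq\log\Big(\int f_b\,d\gamma+\eta\Big)+C.
\]
The integral of $\lambda(K_\tau)$ over $[a,b]\setminus I$ is $\lesssim1$, and no constant depends on $\eta$. Letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{Tame domains}
We use three standard facts about a family of sets or functions which is definable, together with its parameters, in an o-minimal structure (see \cite{vdD,vdDM}).
\begin{enumerate}
\item[(i)] A definable function on an open set is $C^1$ outside a relatively closed definable set of lower dimension.
\item[(ii)] From a definable family of non-empty sets one can select points depending definably on the parameters.
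\item[(iii)] For a definable family of functions on intervals there is $N_0$, independent of the parameters, such that each interval splits into at most $N_0$ subintervals inside which the function is $C^1$ and monotone.
\end{enumerate}
The idea of bounding a length by following a definable curve of almost extremal points goes back to Kurdyka \cite{Kur}.

\begin{lemma}\label{lem:tame}
If $D$ is tame, then $V(t,x,y)$ is bounded uniformly in $t>0$ and $x,y\in D$. For semialgebraic $D$, the bound depends only on $n$ and on the number and degrees of the polynomials describing $D$.
\end{lemma}

\begin{proof}
We use $s\in(0,t)$ as the time variable and regard $(t,x,y)$ as parameters. In the semialgebraic case we add the coefficients of the polynomials to the parameters, which leaves finitely many families to consider. The function
\[
G(z,s)=\frac{d_{K_\tau}(z)}{1+|z|^2}=\frac{\ell_s\wedge\delta_D(\xi_s+\ell_sz)}{\ell_s(1+|z|^2)}\in[0,1]
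\]
is definable jointly with the parameters. It is locally Lipschitz in $s$, uniformly in $z$. Let $\Omega$ be the set of points $(z,s)$ near which $G$ is $C^1$. This set is definable jointly with the parameters. By (i) it has full measure, and its section $\Omega_s$ is non-empty for all but finitely many $s$. As $d_{K_\tau}$ is $1$-Lipschitz and at most $1$,
\begin{equation}\label{eq:gradG}
|\nabla_zG|\leq\frac2{1+|z|^2}\qquad\text{on }\Omega.
\end{equation}

Put $w(s)=\sup_{z\in\Omega_s}|\partial_sG(z,s)|<\infty$. For $s_1<s_2$, Fubini's theorem gives
\[
|G(z,s_2)-G(z,s_1)|\leq\int_{s_1}^{s_2}w(s)\,ds
\]
for almost all $z$, and by continuity for all $z$. Hence $V\leq\int_0^tw(s)\,ds$.

By (ii), we can choose definably $z(s)\in\Omega_s$ with $|\partial_sG(z(s),s)|\geq w(s)/2$. We put $z(s)=0$ if $\Omega_s$ is empty. Let $g(s)=G(z(s),s)$. For all but finitely many $s$, the chain rule and \eqref{eq:gradG} give
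\[
\frac{w(s)}2\leq|g'(s)|+2\sum_{i=1}^n\big|(\arctan z_i(s))'\big|.
\]
By (iii), each of $g,z_1,\dots,z_n$ has at most $N_0$ intervals of monotonicity, with $N_0$ independent of the parameters. Therefore $V\leq2N_0(1+2\pi n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:upper}, only the lower bound remains. Suppose first that $D$ contains a translate of an open cone $\Gamma$ with apex $0$. Then $D+\Gamma\subset D$ by convexity, so $\lambda(K_\tau)\leq\lambda(\Gamma)$ for all $\tau$. Proposition \ref{prop:adiabatic} with $I=\R$ and Lemma \ref{lem:tame} give the claim.

Now let $D$ be bounded. Constants below depend on $n$, on the bound from Lemma \ref{lem:tame}, and on the ratio of the diameter to the inradius. The statement is invariant under scaling, so we may assume that $T_0(\diam D)^2=1$. Then $\diam D\leq1$, the domain contains a ball $B(o,r)$ with $r\gtrsim1$, and $\lambda_1\lesssim1$. If $\ell_s\leq2$, then $D$ contains the image of this ball under the homothety with center $\xi_s$ and ratio $\ell_s/2$. Thus
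\begin{equation}\label{eq:bounded}
K_\tau\supset B\big((o-\xi_s)/2,r/2\big)\quad\text{and}\quad\lambda(K_\tau)\lesssim1\qquad\text{whenever }\ell_s\leq2.
\end{equation}
For $t\leq2$ this holds for all $\tau$, and we conclude as before.

Let $t>2$. Then \eqref{eq:bounded} holds for $s\leq1$. Proposition \ref{prop:adiabatic} on the corresponding half-line, followed by \eqref{eq:long}, gives
\[
\exp\Big(-\int_0^1\lambda(K_\tau)\frac{ds}{\ell_s^2}\Big)\lesssim\pr(X_s\in D\text{ for }s\leq1)=\int_Dk_D(1,x,w)\frac{k(t-1,w,y)}{k(t,x,y)}\,dw\lesssim\Phi(x).
\]
In the same way, the interval $[t-1,t]$ contributes to $e^{-\Lambda}$ a factor $\lesssim\Phi(y)$. By \eqref{eq:oscillator} and scaling, $\lambda(K_\tau)\geq\ell_s^2\lambda_1-n/2$, so
\[
\int_1^{t-1}\lambda(K_\tau)\frac{ds}{\ell_s^2}\geq\lambda_1(t-2)-\frac n2\log(t-1).
\]
Since $k(t,x,y)\leq t^{-n/2}$, we arrive at
\[
e^{-\Lambda(t,x,y)}k(t,x,y)\lesssim e^{-\lambda_1t}\Phi(x)\Phi(y)\leq2k_D(t,x,y).\qedhere
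\]
\end{proof}

\section{Explicit estimates}

In this section $t<T$, and constants may depend on $T$, on the polynomials $P_i$ and on the point $o$. We write $m=(x+y)/2$. By Theorem \ref{thm:main}, it suffices to compute $\Lambda$ up to a bounded additive error. We do this by replacing $K_\tau$ with a cone.

\begin{proof}[Proof of Theorem \ref{thm:curved}]
The substitution $s\mapsto t-s$ interchanges $x$ and $y$, so it is enough to show that
\begin{equation}\label{eq:half}
\int_0^{t/2}\lambda(K_\tau)\frac{ds}{\ell_s^2}=-\log b(t,x,y)+O(1).
\end{equation}
As in \eqref{eq:bounded}, $\lambda(K_\tau)\lesssim1$. For $i\in I(x)$, concavity gives $\nabla P_i(x)\cdot(o-x)\geq P_i(o)/2$. Hence $|\nabla P_i(x)|\approx1$, and the cones $\Gamma_J(x)$ with $J\subset I(x)$ contain a ball of fixed radius centered at $o-x$. Their eigenvalues, and the exponents $\mu_J(x)$, are therefore uniformly bounded.

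Let $s\leq t/2$, so that $\ell_s\approx\sqrt s$. By concavity, $P_i(\xi_s)$ is at least $P_i(x)/2$ and at least $(2s/t)P_i(m)$, while $0<P_i\leq2P_i(m)$ on $[x,y]$. Markov's inequality for the derivative of a polynomial on an interval then gives $P_i(\xi_s)\leq P_i(x)+C(s/t)P_i(m)$. Consequently
\begin{equation}\label{eq:gi}
\frac{P_i(\xi_s)}{\ell_s}\approx g_i(s):=\frac{P_i(x)}{\sqrt s}+\frac{\sqrt s\,P_i(m)}t.
\end{equation}
Define the set of active constraints by
\[
A(s)=\{i\in I(x):\ P_i(x)\leq\sqrt s\leq t/P_i(m)\}.
\]
We have $g_i\leq2$ for $i\in A(s)$, and $g_i\gtrsim1$ for all other $i$. We claim that
\begin{equation}\label{eq:cone}
\rho\big(K_\tau,\Gamma_{A(s)}(x)\big)\lesssim\sqrt s+\frac st+\sum_{i=1}^N\big(g_i\wedge g_i^{-1}\big).
\end{equation}

By \eqref{eq:inf}, we may treat the sets $K^i=\{z:P_i(\xi_s+\ell_sz)>0\}$ separately. If $i\notin A(s)$, then $K^i\supset B(0,cg_i)$, because $P_i$ is Lipschitz on bounded sets. Hence $\rho(K^i,\R^n)\lesssim g_i^{-1}$.

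If $i\in A(s)$, put $\ve=g_i+s/t+\sqrt s$ and $H^i=\{z:\nabla P_i(x)\cdot z>0\}$. Taylor's formula gives
\[
\big|\ell_s^{-1}P_i(\xi_s+\ell_sz)-\nabla P_i(x)\cdot z\big|\lesssim\ve(1+|z|^2),\qquad|z|\leq\ell_s^{-1}+1.
\]
Thus, for $|z|\leq\ell_s^{-1}$, the part of $K^i$ in $B(z,1)$ lies between two translates of $H^i$ by vectors of length $\lesssim\ve(1+|z|^2)$. It follows that $|d_{K^i}(z)-d_{H^i}(z)|\lesssim\ve(1+|z|^2)$. For $|z|>\ell_s^{-1}$ the same bound is trivial, since $\ell_s^2\lesssim\ve$. So $\rho(K^i,H^i)\lesssim\ve$, and \eqref{eq:cone} follows.

By the form of $g_i$ in \eqref{eq:gi}, the right-hand side of \eqref{eq:cone} has a uniformly bounded integral over $(0,t/2)$ against $ds/s$. Moreover, $\ell_s^{-2}=\frac1{2s}+\frac1{2(t-s)}$, and the second term contributes $O(1)$ to \eqref{eq:half}. M\"obius inversion gives $\lambda(\Gamma_A(x))=\sum_{\emptyset\neq J\subset A}\mu_J(x)$. Using Lemma \ref{lem:ground}(c), we conclude that the left-hand side of \eqref{eq:half} equals, up to $O(1)$,
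\[
\sum_{\emptyset\neq J\subset I(x)}\mu_J(x)\int_0^{t/2}\mathbf 1_{\{J\subset A(s)\}}\frac{ds}{2s}
=\sum_{\emptyset\neq J\subset I(x)}\mu_J(x)\log_+\frac{\sqrt{t/2}\wedge(t/P_J(m))}{P_J(x)}.
\]
Since $\sqrt{t/2}\wedge(t/P_J(m))\approx t/(P_J(m)+\sqrt t)$, this proves \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
We apply Theorem \ref{thm:curved} to affine functions $P_i$ defining the facets of $D$. The cones $\Gamma_J$ and the exponents $\mu_J$ no longer depend on $x$. For $J\neq\emptyset$ let
\[
F_J=\{w\in\overline D:P_i(w)=0\text{ for }i\in J\}.
\]
If $F_J\neq\emptyset$, then $\Gamma_J\neq\emptyset$ and $\mu_J$ is well defined. If $F_J=\emptyset$ or $J\not\subset I(x)$, then $P_J(x)\gtrsim1$, and the corresponding minimum in the definition of $b$ is comparable to $1$. We may therefore take the products $b(t,x,y)$ and $b(t,y,x)$ over all $J\neq\emptyset$ with $F_J\neq\emptyset$.

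For such $J$, Hoffman's bound for systems of linear inequalities \cite{Hof} gives $P_J\approx\dist(\cdot,F_J)$ on $D$. Also $P_J(m)\approx P_J(x)+P_J(y)$. For $u,v>0$, considering separately the cases $u\vee v\leq\sqrt t$ and $u\vee v>\sqrt t$, we find
\[
\Big(1\wedge\frac{u(u+v+\sqrt t)}t\Big)\Big(1\wedge\frac{v(u+v+\sqrt t)}t\Big)\approx1\wedge\frac{uv}t.
\]
Hence $b(t,x,y)b(t,y,x)$ is comparable to \eqref{eq:h} with $\mu_F=\sum_{J:F_J=F}\mu_J$. These are the exponents defined by \eqref{eq:mu}. Indeed, if $I_F$ is the set of indices of the facets containing $F$, then
\[
\sum_{G\supseteq F}\mu_G=\sum_{\emptyset\neq J\subset I_F}\mu_J=\lambda(\Gamma_{I_F})=\lambda(\Gamma_F).
\]

Finally, let $\Gamma$ be a polyhedral cone with apex $0$, and put $D=\Gamma\cap(-1,1)^n$. By scaling, the estimates hold in $RD$ for $t<R^2$, with constants independent of $R$. As $R\to\infty$, the kernels $k_{RD}$ increase to $k_\Gamma$. The factors coming from faces not containing $0$ tend to $1$, and the remaining ones tend to the factors associated with the faces of $\Gamma$.
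\end{proof}

\end{document}
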